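\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Essential Dimension of Cyclic Groups of Order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential dimension of a cyclic group is conjecturally determined by those of its primary parts, through an additive formula. We prove this formula for abelian groups of order $p^aq^b$ over a number field containing the $pq$-th roots of unity, under a local condition at one prime above $p$. For instance, $\Z/p^aq^b$ has essential dimension $p^{a-1}+q^{b-1}-1$ over $\Q(\zeta_{pq})$ whenever the odd primes $p,q$ are not a double Wieferich pair. We also compute the essential dimension over $\Q$ of the cyclic groups of order $5\cdot 3^a$ and $7\cdot 3^a$. The underlying lower bound allows an arbitrary finite group of order prime to $p$ as the second factor.
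\end{abstract}

\maketitle

\section{Introduction}

\begin{point}[Notation]
Throughout, $p$ and $q$ are distinct primes and $\zeta_n$ is a primitive $n$-th root of unity. We write $\ed_k(G)$ for the essential dimension of a finite group $G$ over a field $k$ (see (\ref{p:ed})), and $\rk A$ for the least number of generators of an abelian group $A$. For a finite group $H$, the central elements $h$ such that $k^*$ has an element of the same order as $h$ form a subgroup $Z_k(H)$. We put $z_k(H)=\rk Z_k(H)$. For extensions $L$ and $F$ of a field $K$ we write $L_F=L\otimes_KF$.
\end{point}

\noindent Our goal is to establish the exact values below.

\begin{thm}\label{mainthm}
Let $K$ be a number field containing $\zeta_{pq}$, and also $\zeta_4$ if $p=2$. Let $a,b\geq 1$. Suppose that some prime of $K$ above $p$ is totally ramified in $K(\zeta_{p^a})$ and inert in $K(\zeta_{q^b})$. Then for all finite abelian groups $P$ and $Q$ killed by $p^a$ and $q^b$ respectively,
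\begin{equation}\label{eq:add}
\ed_K(P\times Q)=\ed_K(P)+\ed_K(Q)-\min(\rk P,\rk Q).
\end{equation}
Moreover the following hold for all $a,b\geq 1$.
\begin{enumerate}
\item[(i)] If $p,q$ are odd, and $p^{q-1}\not\equiv 1 \pmod{q^2}$ or $q^{p-1}\not\equiv 1\pmod{p^2}$, then
$$\ed_{\Q(\zeta_{pq})}(\Z/p^aq^b)=p^{a-1}+q^{b-1}-1.$$
\item[(ii)] For any $p,q$ and any number field $k$ there is a $c_0$, independent of $a$ and $b$, such that \eqref{eq:add} holds over $K=k(\zeta_{(pq)^c})$ for all $c\geq c_0$.
\item[(iii)] $\ed_\Q(\Z/3^a\times\Z/5)=\ed_\Q(\Z/3^a\times \Z/7)=3^{a-1}+2$.
\end{enumerate}
\end{thm}

Essential dimension was introduced in \cite{br}, and computing it for cyclic groups over number fields is one of the basic open problems of the subject. In (i), the bounds obtained one prime at a time give only $\max(p^{a-1},q^{b-1})$. To get the sum we use a valuation of residue characteristic $p$. We build a $P$-torsor for which wild ramification forces specific transcendental elements into the residue field of every field of definition (after a finite extension of scalars). These elements can then be absorbed into the base field, over which the second factor is treated by itself. The result is the inequality (\ref{lowerbound}), valid for any second factor of order prime to $p$.

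Valuations of mixed characteristic were used to compare essential dimensions in different characteristics in \cite{brv}, and reduction modulo $p$ was used for lower bounds in \cite{fkw}. Step(4) in the proof of (\ref{lowerbound}) is a variant of the inertia group argument of \cite{brv}.\\

\noindent For general cyclic groups the expected answer is as follows. It is the value predicted by the formula proposed in \cite{ckm} for the canonical dimension of a Brauer-Severi variety.

\begin{conj}[see \cite{wong}, and \cite{loetscher} for nilpotent groups]\label{conj}
Let $n=p_1^{a_1}\cdots p_r^{a_r}$ with distinct primes $p_i$. Let $k$ be a field of characteristic not dividing $n$ which contains all the $\zeta_{p_i}$, and put $e_i=[k(\zeta_{p_i^{a_i}}):k]$. Then
$$\ed_k(\Z/n)=e_1+\cdots+e_r-r+1.$$
\end{conj}

The inequality $\leq$ is proved in \cite{wong}. To our knowledge, equality was available only in these situations.
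\begin{enumerate}
\item At most one $e_i$ exceeds $1$ (see \cite{florence}, and \cite{km} for all $p$-groups).
\item $e_1\cdots e_r=6$ and $k$ has characteristic zero (a consequence of \cite{ckm}, which uses the classification of rational surfaces).
\end{enumerate}
In (\ref{mainthm}) both degrees are arbitrarily large.

\begin{rem}
We do not prove (\ref{conj}) in full. The argument passes to characteristic $p$, so it cannot be repeated for a third prime. It also needs the degree of $\zeta_{q^b}$ to survive in the residue field. This is why (i) omits double Wieferich pairs such as $(83,4871)$. By (ii), these pairs are covered over larger cyclotomic fields.
\end{rem}

\section{Preliminaries on Essential Dimension}

\begin{point}(Essential dimension).\label{p:ed}
Let $G$ be a finite group. Then $\ed_k(G)$ is the least integer $n$ such that every $G$-torsor over every field $\Omega\supset k$ descends to a subfield $k\subset F\subset \Omega$ with $\trdeg_kF\leq n$. If $W$ is a faithful representation of $G$ over $k$, it is also the least transcendence degree of a $G$-stable field $k\subset R\subset k(W)$ on which $G$ acts faithfully (see \cite{br}, \cite{bf}). It does not increase when $k$ is enlarged, and $\ed_k(G\times G')\leq \ed_k(G)+\ed_k(G')$.

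We will use the theorem of Karpenko and Merkurjev \cite{km} for abelian groups. It says that if ${\rm char}(k)\neq q$ and $\zeta_q\in k$, then for $b_j\geq 1$
\begin{equation}\label{eq:km}
\ed_k\Big(\prod_j\Z/q^{b_j}\Big)=\sum_j\,[k(\zeta_{q^{b_j}}):k].
\end{equation}
\end{point}

\begin{point}(Valuations).\label{p:val}
All valuations are real valued. For a valued field $(R,v)$ we write $\ov R$ for the residue field and
$$\gr R=\bigoplus_\gamma\ \{v\geq\gamma\}/\{v>\gamma\}$$
for the graded ring. It is a domain whose part of degree zero is $\ov R$. The class of $f\in R^*$ in degree $v(f)$ is denoted by $\ini(f)$, and also by $\bar f$ if $v(f)=0$. For a subfield $K\subset R$, Abhyankar's inequality \cite[VI, \S 10.3]{bourbaki} reads
\begin{equation}\label{eq:abh}
\trdeg_KR\ \geq\ \trdeg_{\ov K}\ov R+\dim_\Q\big(v(R^*)/v(K^*)\big)\otimes\Q .
\end{equation}

Given variables $X_1,\dots,X_N$ and real weights $\gamma_1,\dots,\gamma_N$, the rule
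$$v\Big(\sum c_\nu X^\nu\Big)=\min_\nu\Big(v(c_\nu)+\sum_j\nu_j\gamma_j\Big)$$
extends $v$ to $R(X_1,\dots,X_N)$. We call this a \emph{Gauss extension}. The fraction field of its graded ring is generated over that of $\gr R$ by the algebraically independent elements $\ini(X_j)$.
\end{point}

\noindent The upper bound in \eqref{eq:add} is known, and we include its short proof.

\begin{prop}[cf. \cite{wong}, \cite{loetscher}]\label{upper}
Let $k$ be a field of characteristic zero containing $\zeta_{pq}$. Let $P$ be a finite abelian $p$-group and $Q$ a finite abelian $q$-group. Then
$$\ed_k(P\times Q)\leq\ed_k(P)+\ed_k(Q)-\min(\rk P,\rk Q).$$
\end{prop}
\begin{proof}
Pair off $\min(\rk P,\rk Q)$ cyclic factors of $P$ with cyclic factors of $Q$. By subadditivity and \eqref{eq:km}, we are reduced to $P=\Z/p^a$ and $Q=\Z/q^b$. These act faithfully on the $k$-vector spaces $V=k(\zeta_{p^a})$ and $V'=k(\zeta_{q^b})$. The products of a linear form on $V$ with a linear form on $V'$ generate a stable subfield of $k(V\oplus V')$ of transcendence degree $\dim V+\dim V'-1$. If $(g,h)$ acts trivially on it, then $g$ and $h$ act by mutually inverse scalars. Their orders are coprime, so $g$ and $h$ are trivial.
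\end{proof}

\section{The Taylor Map}

\noindent In this section $K$ is a field of characteristic zero with a discrete valuation $v$, whose residue field $\kappa$ has characteristic $p$. We fix a totally ramified Galois extension $L/K$ of degree $e=p^d$, with group $\Gamma$ and uniformizer $\pi$. Thus $L=K(\pi)$. We normalize $v$ by $v(\pi)=e$, so that $v(p)\geq e^2$.

\begin{point}(The fields $K_0$ and $L_0$).\label{p:tower}
Assume $d\geq 1$. Let $\rho,b_1,\dots,b_{d-1}$ be variables and put
$$K_0=K(\rho,b_1,\dots,b_{d-1}),\qquad L_0=L_{K_0}.$$
Then $L_0/K_0$ is Galois with group $\Gamma$. In the manner of MacLane's key polynomials \cite{maclane}, set
$$\theta_1=\frac{\pi}{\rho^e},\qquad \theta_{j+1}=\frac{\theta_j^p-b_j}{\rho}\quad (1\leq j<d).$$
We have $L_0=L(\rho,\theta_2,\dots,\theta_d)$. Give this field the Gauss extension of $v$ with $v(\rho)=1$ and $v(\theta_2)=\cdots=v(\theta_d)=0$. Its value group is $\Z$. Its residue field is the purely transcendental extension
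$$\kappa(\bar\theta)=\kappa(\bar\theta_1,\dots,\bar\theta_d).$$
If $d=0$ we take $K_0=L_0=K$ and $\rho=\pi$, with no $\theta_j$. All the statements of this section are then trivial, so the proofs assume $d\geq1$.
\end{point}

\begin{lem}\label{residue}
We have $v(\gamma f-f)>v(f)$ for all $\gamma\in\Gamma$ and $f\in L_0^*$. The residue field of $K_0$ is $\kappa(\bar\theta_1^{\,p},\dots,\bar\theta_d^{\,p})$.
\end{lem}
\begin{proof}
The group $\Gamma$ acts trivially on $\ov L=\kappa$. The residue of $\gamma\pi/\pi$ defines a homomorphism $\Gamma\to\kappa^*$, which is trivial because $\Gamma$ is a $p$-group. Hence $v(\gamma c-c)\geq v(c)+e$ for $c\in L^*$. This gives $v(\gamma\theta_1-\theta_1)\geq e$, and inductively
$$v(\gamma\theta_j-\theta_j)\geq e-(j-1)>0.$$
So the first assertion holds for monomials in $\rho,\theta_2,\dots,\theta_d$ with coefficients in $L^*$. By the definition of the Gauss extension it holds for polynomials, and hence for their quotients.

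In particular $\Gamma$ preserves $v$, so $v$ is the only extension of $v|_{K_0}$ to $L_0$. The valuation is discrete, the extension is separable, and $\rho$ is a uniformizer of both fields. Therefore $[\ov{L_0}:\ov{K_0}]=e$. It remains to check that every $\bar\theta_j^{\,p}$ lies in $\ov{K_0}$. For $j<d$ it is the residue of $b_j$. For $j=d$ we construct $c_1,\dots,c_d\in K_0$ with
$$v\big(\theta_j^{\,p^{d-j+1}}-c_j\big)\ \geq\ e-\sum_{i=1}^{j-1}p^{d-i}.$$
Since $L/K$ is totally ramified, there is $c\in K^*$ with $\pi^e/c\equiv1$ modulo $\pi$. Take $c_1=c/\rho^{e^2}$. Given $c_j$, put $n=p^{d-j}$. Then
$$\rho^n\theta_{j+1}^n=(\theta_j^p-b_j)^n\equiv\theta_j^{pn}+(-b_j)^n \pmod p,$$
so $c_{j+1}=(c_j+(-b_j)^n)/\rho^n$ works. As $p+\cdots+p^{d-1}<e$, we obtain $v(\theta_d^p-c_d)>0$.
\end{proof}

\noindent From now on $K_1$ is any Gauss extension of $K_0$, and $L_1=L_{K_1}$ is the Gauss extension of $L_0$ with the same variables and weights. Let $\m$ be the maximal ideal of the valuation ring of $L_1$. The letters $I,J$ denote multi-indices in $\{0,\dots,p-1\}^d$.

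\begin{lem}\label{powers}
The $\theta^I$ form a $K_1$-basis of $L_1$, and $v(\sum c_I\theta^I)=\min v(c_I)$ for $c_I\in K_1$. For all $y\in L_1^*$ and $\gamma\in\Gamma$,
$$y^p\in K_1^*(1+\m)\qquad\text{and}\qquad \gamma y/y\in1+\m .$$
\end{lem}
\begin{proof}
By (\ref{residue}) the residues $\bar\theta^I$ are a basis of $\ov{L_0}$ over $\ov{K_0}$. This gives the formula for $v$ when $c_I\in K_0$. In general, clear denominators and apply this case to the coefficient of each monomial in the variables of $K_1$. The $e$ elements $\theta^I$ are therefore independent, and form a basis.

Write $y=\sum c_I\theta^I$. The difference $y^p-\sum c_I^p\theta^{pI}$ has value greater than $pv(y)$, and $\theta^{pI}\in K_0+\m$ by (\ref{residue}). So $y^p$ differs from an element of $K_1$ by a term of value greater than $v(y^p)$. Finally, $\gamma y-y=\sum c_I(\gamma\theta^I-\theta^I)$ has value greater than $v(y)$, again by (\ref{residue}).
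\end{proof}

\begin{point}(The Taylor map).\label{p:taylor}
Let $F$ be an extension of $K$. Each $y\in L_F$ equals $Y(\pi)$ for a unique $Y\in F[X]$ of degree less than $e$. Define $F$-linear maps $D_n:L_F\to L_F$ by
$$Y(\pi+\pi z)=\sum_{n=0}^{e-1}D_n(y)z^n .$$
These maps commute with enlarging $F$. So on $L_1$ they preserve $L_F$ for \emph{every} field $K\subset F\subset K_1$, whether or not $F$ contains $\rho$ and the $b_j$.

Put $n_1=0$ and $n_{l+1}=pn_l+1$, so that $n_l<p^{l-1}$. For $J=(j_1,\dots,j_d)$ let
$$[J]=\sum_l j_lp^{l-1},\qquad n(J)=\sum_l j_ln_l,\qquad \Delta_J=\rho^{n(J)}\theta_1^{-[J]}D_{[J]} .$$
Note that $n(J)\leq[J]<e$ and that $[J]$ determines $J$. We write $\binom IJ=\prod_l\binom{i_l}{j_l}$.
\end{point}

\begin{lem}\label{taylor}
$\Delta_J(\theta^I)\equiv\binom IJ\theta^{I-J}$ modulo $\m$. Consequently $v(\Delta_Jy)\geq v(y)$ for all $y\in L_1$.
\end{lem}
\begin{proof}
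The definition of $\theta_j$ gives $\theta_j=\Theta_j(\pi)$ with $\Theta_j\in K_0[X]$ of degree $p^{j-1}$. Put
$$\alpha_j=\rho^{n_j}\big(\Theta_j(\pi+\pi z)-\theta_j\big)\in L_0[z].$$
Then $\alpha_1=\theta_1z$ and
$$\alpha_{j+1}=(\rho^{n_j}\theta_j+\alpha_j)^p-(\rho^{n_j}\theta_j)^p .$$
By induction $\alpha_j$ has integral coefficients and $\alpha_j\equiv(\theta_1z)^{p^{j-1}}$ modulo $p$. The polynomial $\Theta^I$ has degree $[I]<e$. Hence
$$\sum_nD_n(\theta^I)z^n=\prod_l(\theta_l+\rho^{-n_l}\alpha_l)^{i_l}=\sum_J\binom IJ\theta^{I-J}\rho^{-n(J)}\alpha^J .$$
Replacing each $\alpha^J$ by $(\theta_1z)^{[J]}$ changes the coefficients on the right by terms of value at least $v(p)-e>0$. Comparing coefficients of $z^{[J]}$ proves the congruence. The last assertion follows from (\ref{powers}), since $\Delta_J$ is $K_1$-linear.
\end{proof}

\begin{point}(Generic elements).\label{p:generic}
Let $L^{(1)},\dots,L^{(r)}$ be fields between $K$ and $L$, of degrees $e_1,\dots,e_r$ over $K$. Since $L_0/K_0$ has residue degree $e$, the subextension $L^{(i)}_{K_0}/K_0$ has residue degree $e_i$. Choose units $f_{i1},\dots,f_{ie_i}\in L^{(i)}_{K_0}$ whose residues are linearly independent over $\ov{K_0}$. Suppose that the variables of $K_1$ include variables $x_{i1},\dots,x_{ie_i}$ of weight zero for each $i$. We put
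$$w_i=\sum_{l=1}^{e_i}x_{il}f_{il}.$$
This is a unit of the valuation ring of $L_1$.
\end{point}

\begin{prop}\label{forced}
Let $K\subset F\subset K_1$ be a field such that $L_F$ meets $K_1^*w_i(1+\m)$ for every $i$. Then
$$\trdeg_\kappa\big(\ov{L_F}\cap\kappa(\bar\theta,\bar x)\big)\ \geq\ \sum_{i=1}^r(e_i-1).$$
\end{prop}
\begin{proof}
Let $\ell_{iJ}$ be the residue of $\Delta_J(w_i)$. It is a linear form in $\bar x_{i1},\dots,\bar x_{ie_i}$ over $\kappa(\bar\theta)$, and $\ell_{i0}=\bar w_i\neq0$. By (\ref{taylor}) the residues of the $\Delta_J(\theta^I)$ form a unitriangular matrix. The $\bar f_{il}$ are independent $\ov{K_0}$-linear combinations of the $\bar\theta^I$. So for each $i$ the residues of the $\Delta_J(f_{il})$ form a matrix of rank $e_i$. In other words, the $\ell_{iJ}$ span all linear forms in $\bar x_{i1},\dots,\bar x_{ie_i}$.

For each $i$ choose $e_i-1$ indices $J$ for which the $\ell_{iJ}$ complete $\ell_{i0}$ to a basis. The resulting $\sum(e_i-1)$ ratios $\ell_{iJ}/\ell_{i0}$ are algebraically independent over $\kappa(\bar\theta)$.

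Now let $u_i=\lambda w_i(1+\eta)\in L_F$, with $\lambda\in K_1^*$ and $\eta\in\m$. By (\ref{taylor}) we have $\Delta_J(w_i\eta)\in\m$. Hence $\Delta_J(u_i)/u_i$ has residue $\ell_{iJ}/\ell_{i0}$. Since $\pi=\theta_1\rho^e$,
$$\pi^{n(J)}\Big(\frac{D_{[J]}(u_i)}{u_i}\Big)^e=\theta_1^{\,n(J)+e[J]}\Big(\frac{\Delta_J(u_i)}{u_i}\Big)^e .$$
The left side lies in $L_F$. Its residue is $(\ell_{iJ}/\ell_{i0})^e$ times a power of $\bar\theta_1$. For the chosen indices these residues are algebraically independent.
\end{proof}

\section{Proof of the main theorem}

\noindent We first describe the torsors to be used. This is Kummer theory for an isogeny of tori.

\begin{lem}\label{kummer}
Let $K$ be a field of characteristic zero containing $\zeta_p$, and also $\zeta_4$ if $p=2$. Let $a\geq1$ and $M=K(\zeta_{p^a})$. For every field $\Omega\supset K$ and every $w\in M_\Omega^*$ there is a $\Z/p^a$-torsor over $\Omega$ with the following property. If it descends to a field $K\subset F\subset\Omega$, then $M_F^*$ contains an element
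$$w\cdot y_1^p\cdot\sigma(y_2)/y_2\qquad\text{with}\quad y_1,y_2\in M_\Omega^*,\ \ \sigma\in\Gal(M/K).$$
\end{lem}
\begin{proof}
If $M=K$, take the torsor of $p^a$-th roots of $w$. Otherwise let $c<a$ be maximal with $\zeta_{p^c}\in K$, and put $s=1+p^c$. The subgroup $(1+p^c\Z)/p^a\Z$ of $(\Z/p^a)^*$ is cyclic and generated by $s$. By maximality of $c$ it is equal to $\Gal(M/K)$. Let $\sigma$ be the generator with $\sigma(\zeta_{p^a})=\zeta_{p^a}^s$, and let $n=p^{a-c}$ be its order. Then $s^n-1=p^am$ with $p\nmid m$.

Consider the endomorphism $\varphi(y)=y^s/\sigma(y)$ of the torus $T=R_{M/K}\G_m$. Geometrically $T=\G_m^n$ and $\sigma$ is a cyclic shift. So $\varphi$ is an isogeny whose kernel $S$ is geometrically cyclic of order $s^n-1$. The $p$-primary part of $S$ is generated by the $K$-point $\zeta_{p^a}\in T(K)$, and is thus the constant group $\Z/p^a$.

By Hilbert's Theorem 90, $H^1(F,S)=M_F^*/\varphi(M_F^*)$, functorially in $F$. The $p$-primary part of this group is $H^1(F,\Z/p^a)$. Over $\Omega$ that part contains the class of $w^m$, and this class is our torsor. If it descends to $F$, then $w^m\varphi(y)\in M_F^*$ for some $y\in M_\Omega^*$. Choose $m'$ with $mm'\equiv1\pmod p$. Since $\varphi(y)=y^{p^c}\cdot y/\sigma(y)$, the element $(w^m\varphi(y))^{m'}$ has the required form.
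\end{proof}

\begin{thm}\label{lowerbound}
Let $K$ be a field of characteristic zero containing $\zeta_p$, and also $\zeta_4$ if $p=2$. Let $P=\prod_{i=1}^r\Z/p^{a_i}$ with $1\leq a_i\leq a$, and put $e_i=[K(\zeta_{p^{a_i}}):K]$. Let $v$ be a discrete valuation of $K$ which is totally ramified in $K(\zeta_{p^a})$ and whose residue field $\kappa$ has characteristic $p$. Let $H$ be a finite group of order prime to $p$. Then
$$\ed_K(P\times H)\ \geq\ \sum_{i=1}^r(e_i-1)+\max\big(r,z_K(H)\big)+\ed_{\kappa'}(H)-z_\kappa(H)$$
for some finitely generated purely transcendental extension $\kappa'/\kappa$.
\end{thm}

\begin{proof}
We apply Section 3 with $L=K(\zeta_{p^a})$ and $L^{(i)}=K(\zeta_{p^{a_i}})$.\\

\noindent {\it Step(1)}: (The torsor). Let $Z=Z_K(H)$ and let $\mathcal O$ be the valuation ring of $K$. The order of $Z$ is invertible in $\mathcal O$, and its characters take values in $\mathcal O$. So the regular representation splits as
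$$\mathcal O[H]=\bigoplus_\chi W_\chi,$$
where $Z$ acts on the free $H$-stable submodule $W_\chi$ by the character $\chi$. Choose bases of the $W_\chi$ and regard their members as variables $Y_1,\dots,Y_{|H|}$. Let
$$K_1=K_0(x,t_1,\dots,t_r,Y)$$
be the Gauss extension in which the $x_{il}$ have weight $0$, $t_i$ has weight $\tau_i$, and the variables from $W_\chi$ have weight $\lambda_\chi$. We choose the real numbers $1,\tau_i,\lambda_\chi$ linearly independent over $\Q$. They form a $\Z$-basis of $\Lambda=v(L_1^*)$.

The group $H$ acts on $K_1$ and $L_1$ through the variables $Y$, and it preserves $v$. The fraction field of $\gr L_1$ is $\kappa'(\ini Y)$, where
$$\kappa'=\kappa(\bar\theta,\bar x,\ini\rho,\ini t_1,\dots,\ini t_r)$$
is purely transcendental over $\kappa$. Here $H$ fixes $\kappa'$ and acts on the variables $\ini Y$ by its regular representation.

Let $\Omega=K_1^H$. Over $\Omega$ we have the $H$-torsor $K_1$. For each $i$ we also have the $\Z/p^{a_i}$-torsor attached by (\ref{kummer}) to $t_iw_i\in L^{(i)}_\Omega$, with $w_i$ as in (\ref{p:generic}). Their product is a $P\times H$-torsor. It descends to a field $K\subset F\subset\Omega$ with $\trdeg_KF\leq\ed_K(P\times H)$. The descended $H$-torsor is an $H$-stable subfield $E\subset K_1$ which is Galois over $F$ with group $H$. Put $R=L_E\subset L_1$. Then $H$ acts faithfully on $R$, and \eqref{eq:abh} gives
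\begin{equation}\label{eq:count}
\ed_K(P\times H)\ \geq\ \trdeg_KR\ \geq\ \trdeg_\kappa\ov R+\rk\Lambda_R ,
\end{equation}
where $\Lambda_R$ is the image of $v(R^*)$ in the free abelian group $\Lambda/\Z$.\\

\noindent {\it Step(2)}: (The contribution of $P$). By (\ref{kummer}), for each $i$ the field $L_F\subset R$ contains an element
$$u_i=t_iw_i\cdot y_1^p\cdot\sigma(y_2)/y_2\qquad(y_1,y_2\in L_1^*,\ \sigma\in\Gamma).$$
By (\ref{powers}) we have $u_i\in K_1^*w_i(1+\m)$. So (\ref{forced}) gives
\begin{equation}\label{eq:P}
\trdeg_\kappa(\ov R\cap\kappa')\ \geq\ \sum_i(e_i-1).
\end{equation}
Also $v(u_i)\equiv\tau_i$ modulo $p\Lambda$. The images of the $v(u_i)$ in $\Lambda/\Z$ are thus independent modulo $p$, hence independent. Therefore $\rk\Lambda_R\geq r$.\\

\noindent {\it Step(3)}: (The centre of $H$). We claim that $H$ acts faithfully on $\gr R$. Suppose that $h\neq1$ has order $n$ and acts trivially on $\gr R$. Choose $g\in R$ with $f=g-hg\neq0$. Then $\sum_{j=0}^{n-1}h^jf=0$. But the class of this sum in degree $v(f)$ is $n\cdot\ini(f)$, which is nonzero as $p\nmid n$. This proves the claim.

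An element of $Z$ multiplies each monomial in $Y$ by a root of unity. Since the weights are independent, this root of unity is determined by the value of the monomial. So $Z$ acts on the part of $\gr L_1$ of degree $\gamma$ by a character $Z\to\kappa^*$, which depends additively on the class of $\gamma$ in $\Lambda/\Z$. By the claim, $Z$ embeds in $\Hom(\Lambda_R,\kappa^*)$. Together with Step(2) this yields
\begin{equation}\label{eq:rank}
\rk\Lambda_R\ \geq\ \max\big(r,z_K(H)\big).
\end{equation}

\noindent {\it Step(4)}: (The contribution of $H$). Let $N\subset H$ be the kernel of the action on $\ov R$. For $h\in N$ and $f\in R^*$, the residue of $hf/f$ depends only on $h$ and $v(f)$. It is multiplicative in both $h$ and $f$. It is therefore a root of unity in $\kappa'(\ini Y)$, and so lies in $\kappa$. We obtain a pairing
$$N\times v(R^*)\to\kappa^*,$$
whose kernel in $N$ is trivial by Step(3). Thus $N$ acts on each graded piece of $\gr R$ by scalars from $\kappa$. These scalars commute with $H$, so $N$ is central in $H$, again by Step(3). As $N$ embeds in $\Hom(v(R^*),\kappa^*)$, we get $N\subset Z_\kappa(H)$.

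The characters of $N$ coming from $v(R^*)$ separate its elements, so they make up all of $\Hom(N,\kappa^*)$. Choose $g_1,\dots,g_n\in R^*$, with $n=\rk N\leq z_\kappa(H)$, whose characters generate this group. Inside $\kappa'(\ini Y)$ form the compositum
$$R'=\kappa'\cdot\ov R\,(\ini g_1,\dots,\ini g_n).$$
This field is $H$-stable, because $h\ini(g_j)/\ini(g_j)\in\ov R$ for all $h\in H$. An element acting trivially on $R'$ lies in $N$ and is killed by all the characters of $N$. So $H$ acts faithfully on $R'$. By (\ref{p:ed}) and \eqref{eq:P},
$$\ed_{\kappa'}(H)\ \leq\ \trdeg_{\kappa'}R'\ \leq\ \trdeg_\kappa\ov R-\sum_i(e_i-1)+z_\kappa(H).$$
Substituting this and \eqref{eq:rank} into \eqref{eq:count} proves the theorem.
\end{proof}

\begin{proof}[Proof of (\ref{mainthm})]
In view of (\ref{upper}), only the inequality $\geq$ in \eqref{eq:add} is needed. We may assume that $P$ and $Q$ are nontrivial. Apply (\ref{lowerbound}) to the given prime, with $H=Q$.

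The prime is inert in $K(\zeta_{q^b})$ and $\kappa'/\kappa$ is purely transcendental. Hence
$$[\kappa'(\zeta_{q^j}):\kappa']=[K(\zeta_{q^j}):K]\qquad\text{for } j\leq b.$$
So $\ed_{\kappa'}(Q)=\ed_K(Q)$ by \eqref{eq:km}. The same formula gives $\sum(e_i-1)=\ed_K(P)-\rk P$. Since $\zeta_q\in K$, we have $z_K(Q)=z_\kappa(Q)=\rk Q$. Therefore
$$\ed_K(P\times Q)\geq\ed_K(P)+\ed_K(Q)-\rk P-\rk Q+\max(\rk P,\rk Q),$$
as required.\\

\noindent $(i)$: By symmetry assume $p^{q-1}\not\equiv1\pmod{q^2}$. Let $K=\Q(\zeta_{pq})$. Any prime of $K$ above $p$ is totally ramified in $K(\zeta_{p^a})$, an extension of degree $p^{a-1}$. Its residue field $\kappa=\F_p(\zeta_q)$ is a subfield of $\F_{p^{q-1}}$. So $|\kappa^*|$ is divisible by $q$ but not by $q^2$. As $q$ is odd,
$$[\kappa(\zeta_{q^b}):\kappa]=q^{b-1}=[K(\zeta_{q^b}):K],$$
and the prime is inert in $K(\zeta_{q^b})$. Now use \eqref{eq:add} and \eqref{eq:km}.\\

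\noindent $(ii)$: Fix a place of an algebraic closure of $k$ above $p$. Its inertia group in $\Gal(k(\mu_{p^\infty})/k)\subset\Z_p^*$ is open. This has two consequences. First, for large $c$ the extensions $k(\zeta_{p^a})/k(\zeta_{p^c})$, $a\geq c$, are totally ramified. They remain so after the unramified base change adjoining $\zeta_{q^c}$. Second, for large $c$ the residue field of $k(\zeta_{p^c})$ is a finite field $\kappa_0$ independent of $c$.

The group $\Gal(\kappa_0(\mu_{q^\infty})/\kappa_0)$ is open in $\Z_q^*$. So for large $c$ and all $b\geq c$,
$$[\kappa_0(\zeta_{q^b}):\kappa_0(\zeta_{q^c})]=q^{b-c}.$$
The field $K=k(\zeta_{(pq)^c})$ has residue field $\kappa_0(\zeta_{q^c})$, and $[K(\zeta_{q^b}):K]\leq q^{b-c}$. Hence the prime is inert in $K(\zeta_{q^b})$. For $a\leq c$ or $b\leq c$ the corresponding extension is trivial. So the hypothesis of \eqref{eq:add} holds for all $a,b$.\\

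\noindent $(iii)$: Let $\ell\in\{5,7\}$. Ledet \cite{ledet} proved that $\ed_\Q(\Z/p^a)\leq\phi(p-1)p^{a-1}$, where $\phi$ is Euler's function. By subadditivity,
$$\ed_\Q(\Z/3^a\times\Z/\ell)\leq3^{a-1}+2.$$
For the reverse inequality we pass to $K=\Q(\zeta_3)$ and apply (\ref{lowerbound}) with $p=3$ and $H=\Z/\ell$. Here $\kappa=\F_3$ and $z_K(H)=z_\kappa(H)=0$. The resulting lower bound is $3^{a-1}+\ed_{\kappa'}(\Z/\ell)$.

Suppose that $\ed_{\kappa'}(\Z/\ell)\leq1$. By (\ref{p:ed}) and L\"uroth's theorem, $PGL_2(\kappa')$ has an element of order $\ell$. The invariant ${\rm tr}^2/\det$ of this element is $\zeta+\zeta^{-1}+2$ for a primitive $\ell$-th root of unity $\zeta$. It lies in $\kappa'$ and is algebraic over $\F_3$, so it lies in $\F_3$. This forces $3\equiv\pm1\pmod\ell$, which is false. Hence $\ed_{\kappa'}(\Z/\ell)\geq2$.
\end{proof}

\end{document}
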